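\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{subclaim}{Claim}[claim]
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{case}{Case}

\begin{document}

\title{\bf\Large Locally heavy induced paths and Hamilton circles:\\ a proof of Diestel's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asratian and Khachatrian proved that a finite connected graph on at least three vertices is Hamiltonian if $d(u)+d(w)\geq |N(u)\cup N(v)\cup N(w)|$ for every induced path $uvw$. Diestel conjectured that the same condition forces a Hamilton circle in every infinite connected locally finite graph, that is, a circle through all vertices and ends in its Freudenthal compactification. Heuer confirmed this for claw-free graphs. In this paper we prove the conjecture in full. In particular, an infinite connected locally finite graph has a Hamilton circle whenever all its balls of radius one satisfy Ore's condition.
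\end{abstract}

\section{Introduction}

Our terminology follows Diestel \cite{Diestel_book}. Graphs are simple and may be infinite, but paths and cycles are always finite. A graph is \emph{locally finite} if all its degrees are finite.

Let $G$ be a graph. We write $N(v)$ for the neighborhood and $d(v)$ for the degree of a vertex $v$, and add a subscript when they are taken in another graph. For $X\subseteq V(G)$, let $N[X]$ and $N^2[X]$ be the sets of vertices at distance at most 1 and at most 2 from $X$, respectively, and let $N(X)=N[X]\setminus X$. Braces are omitted when $X$ is a single vertex. A graph is \emph{claw-free} if it has no induced $K_{1,3}$.

Degree sum conditions for Hamiltonicity go back to the following theorem.

\begin{theorem}[Ore \cite{Ore}]\label{th1}
A finite graph on $n\geq 3$ vertices is Hamiltonian if any two nonadjacent vertices have degree sum at least $n$.
\end{theorem}

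Often it is enough to impose such a bound inside certain induced subgraphs, which are then called \emph{heavy}. Li, Ryj\'a\v{c}ek, Wang and Zhang \cite{LRWZ} and Ning and Zhang \cite{Ning_Zhang} determined the pairs of Ore- and Fan-type heavy subgraphs that force a finite 2-connected graph to be Hamiltonian. Their bounds involve the order of the whole graph. The same idea applies to infinite graphs once the order is replaced by the size of the neighborhood of the subgraph. We call an induced path $uvw$ \emph{locally heavy} if
\[
d(u)+d(w)\geq |N(u)\cup N(v)\cup N(w)|,
\]
and we call $G$ \emph{locally $P_3$-heavy} if all its induced paths on three vertices are locally heavy. This condition, under a different name, is due to Asratian and Khachatrian, who generalized Theorem \ref{th1} as follows.

\begin{theorem}[Asratian and Khachatrian \cite{AK}]\label{th2}
Let $G$ be a finite connected graph on at least three vertices. If $G$ is locally $P_3$-heavy, then $G$ is Hamiltonian.
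\end{theorem}

Now let $G$ be connected and locally finite. An \emph{end} of $G$ is an equivalence class of rays, two rays being equivalent if no finite vertex set separates their tails. The \emph{Freudenthal compactification} $|G|$ consists of $G$, viewed as a 1-complex, together with its ends; see \cite[Chapter 8]{Diestel_book}. Following Diestel and K\"uhn \cite{DK1}, a \emph{circle} is a subspace of $|G|$ homeomorphic to $S^1$. A \emph{Hamilton circle} is a circle containing every vertex, and hence every end. In a finite graph this is a Hamilton cycle.

Several finite theorems have been carried over to Hamilton circles. Georgakopoulos \cite{Georgakopoulos} did so for squares of 2-connected graphs, and Heuer \cite{Heuer15} and Hamann, Lehner and Pott \cite{HLP} for locally connected claw-free graphs. Diestel proposed the corresponding extension of Theorem \ref{th2}.

\begin{conjecture}[Diestel {\cite[Conjecture 4.13]{Diestel_survey}}]\label{con1}
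Every connected, locally finite, locally $P_3$-heavy graph on at least three vertices has a Hamilton circle.
\end{conjecture}

Two partial results are known. The first has an additional hypothesis.

\begin{theorem}[Heuer \cite{Heuer16}]\label{th3}
Conjecture \ref{con1} holds for claw-free graphs.
\end{theorem}

The second has a weaker conclusion. A \emph{Hamilton curve} is a closed curve in $|G|$ that visits every vertex exactly once but may visit an end many times.

\begin{theorem}[K\"undgen, Li and Thomassen \cite{KLT}]\label{th4}
Every infinite, connected, locally finite, locally $P_3$-heavy graph has a Hamilton curve.
\end{theorem}

There are locally $P_3$-heavy graphs with infinitely many induced claws \cite{Heuer16}, and there are graphs with a Hamilton curve but no Hamilton circle \cite{AGK}. In this paper we settle Conjecture \ref{con1}, and thereby extend both Theorem \ref{th3} and Theorem \ref{th4}.

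\begin{theorem}\label{th5}
Let $G$ be a connected locally finite graph on at least three vertices. If $G$ is locally $P_3$-heavy, then $G$ has a Hamilton circle.
\end{theorem}

Asratian, Granholm and Khachatryan \cite{AGK} studied graphs in which each ball $G[N[v]]$ satisfies the condition of Theorem \ref{th1}. They showed that all balls of finite radius in such a graph are Hamiltonian. These graphs are locally $P_3$-heavy (see the remark after Lemma \ref{le1}), so we obtain the following.

\begin{corollary}\label{co1}
Let $G$ be a connected locally finite graph on at least three vertices. If $G[N[v]]$ satisfies Ore's condition for every vertex $v$, then $G$ has a Hamilton circle.
\end{corollary}

Like Heuer \cite{Heuer15,Heuer16}, we obtain the circle as a limit of finite cycles that cross suitable finite cuts exactly twice. Heuer finds these cuts from the structure of minimal separators in claw-free graphs, which is not available here. Instead, we cover the boundary of a cut by disjoint paths and use heavy induced paths to move their endvertices outwards, until the paths can be joined into one.

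Section 2 collects the tools, including a lemma on linear forests in bipartite graphs. Theorem \ref{th5} is proved in Section 3, and Section 4 discusses sharpness and a remaining question.

\section{Preliminaries}

A \emph{linear forest} is a finite graph whose components are paths, possibly single vertices. Its \emph{endvertices} are its vertices of degree at most 1. The word \emph{end} is reserved for ends of infinite graphs.

Let $G$ be a graph. A set $Y\subseteq V(G)$ is \emph{connected} if $G[Y]$ is connected, and \emph{cofinite} if $V(G)\setminus Y$ is finite. A linear forest $F\subseteq G$ is \emph{anchored at} $Y$ if $V(F)\cap N[Y]=\emptyset$ and every endvertex of $F$ has a neighbor in $N[Y]$. Thus all endvertices of $F$ are at distance exactly 2 from $Y$.

For $U\subseteq V(G)$, the \emph{cut} $\delta(U)$ is the set of edges between $U$ and $V(G)\setminus U$. A cycle $C$ \emph{seals} $U$ if exactly two edges of $C$ lie in $\delta(U)$ and every edge of $\delta(U)$ has both endvertices on $C$. In this case $\delta(U)$ is finite.

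The first lemma follows from the identity $d(u)+d(w)=|N(u)\cup N(w)|+|N(u)\cap N(w)|$.

\begin{lemma}[Asratian and Khachatrian \cite{AK}]\label{le1}
An induced path $uvw$ of a locally finite graph is locally heavy if and only if
\[
|N(u)\cap N(w)|\geq |N(v)\setminus (N(u)\cup N(w))|.
\]
\end{lemma}

The set on the right always contains $u$ and $w$. By the same identity in $G[N[v]]$, Ore's condition for this ball yields the inequality of Lemma \ref{le1} even when only common neighbors in $N[v]$ are counted. This justifies Corollary \ref{co1}.

For a vertex $w$ of an oriented cycle, $w^+$ denotes its successor.

\begin{lemma}[Asratian and Khachatrian \cite{AK}; see also Heuer \cite{Heuer16}]\label{le2}
Let $G$ be locally finite and locally $P_3$-heavy, let $C$ be an oriented cycle of $G$, and let $v\notin V(C)$ be a vertex with $W=N(v)\cap V(C)\neq\emptyset$. Then one of the following holds:
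\begin{itemize}
\item[(i)] $vw^+\in E(G)$ for some $w\in W$;
\item[(ii)] $v$ and $w^+$ have a common neighbor $z\notin V(C)$ for some $w\in W$;
\item[(iii)] (i) fails, and $w^+x^+\in E(G)$ for two distinct vertices $w,x\in W$.
\end{itemize}
\end{lemma}

In each case we get a longer cycle, called an \emph{extension of $C$ at $v$}. In (i) we replace $ww^+$ by $wvw^+$, in (ii) we replace $ww^+$ by $wvzw^+$, and in (iii) we replace $ww^+$ and $xx^+$ by $wvx$ and $w^+x^+$. Three properties are immediate.
\begin{itemize}
\item[(E1)] The new vertices are $v$ and possibly one vertex next to $v$ on the new cycle.
\item[(E2)] Every subpath of $C$ containing no neighbor of $v$ is a subpath of the new cycle.
\item[(E3)] Every added or deleted edge has both endvertices in $N^2[v]$.
\end{itemize}

We need the following standard facts about $|G|$. An \emph{arc} is a subspace homeomorphic to $[0,1]$, and $\overline{H}$ is the closure of a subgraph $H$ in $|G|$.

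\begin{lemma}[Diestel and K\"uhn \cite{DK2}; see {\cite[Chapter 8]{Diestel_book}}]\label{le3}
Let $G$ be a connected locally finite graph.
\begin{itemize}
\item[(i)] If $\delta(U)$ is finite, then $\overline{G[U]}$ and $\overline{G-U}$ are disjoint, and every arc from one to the other contains an edge of $\delta(U)$.
\item[(ii)] If a spanning subgraph $H$ contains an edge of every nonempty finite cut of $G$, then any two points of $\overline{H}$ are joined by an arc in $\overline{H}$.
\end{itemize}
\end{lemma}

Our last tool concerns finite graphs. Its proof adapts an argument that Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDGHMM} introduced for regular graphs. Their idea is to apply P\'osa rotations \cite{Posa} to many endvertices at once and then to fix these endvertices one at a time. We add weights in order to handle arbitrary degrees. For $(3,4)$-biregular graphs, the lemma follows from a theorem of Asratian and Casselgren \cite{AC}.

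\begin{lemma}\label{le4}
Let $H$ be a finite bipartite graph with parts $A$ and $S$ and without isolated vertices, and let $a:A\to\{1,2\}$. For $s\in S$ put
\[
\mu(s)=2-\sum_{w\in N_H(s)}\frac{a(w)}{d_H(w)}.
\]
Suppose that $\mu(s)\geq 1/(\lfloor d_H(w)/2\rfloor+1)$ for every edge $ws$ with $w\in A$ and $s\in S$. Then $H$ has a linear forest $L$ with $d_L(w)=a(w)$ for all $w\in A$.
\end{lemma}

\begin{proof}
For a function $g$ on a set $X$, write $g(X)=\sum_{x\in X}g(x)$. Note that $\mu$ is positive and $\mu(S)=2|S|-a(A)$.

Consider the spanning linear forests $L$ of $H$ with $d_L(w)\leq a(w)$ for all $w\in A$. Let $m$ be their maximum number of edges, and call those with $m$ edges \emph{optimal}. We have to show that $m\geq a(A)$.

For $c:S\to\{0,1,2\}$, a \emph{$c$-forest} is an optimal forest $L$ with $d_L(s)\leq c(s)$ for all $s\in S$. A vertex $s$ is \emph{$c$-short} in $L$ if $d_L(s)<c(s)$. A \emph{rotation} passes from a $c$-forest $L$ to a $c$-forest of the form $L+sw-s'w$, where $w\in A$. Rotations are reversible, so they divide the $c$-forests into equivalence classes, which we call \emph{$c$-classes}. For a $c$-class $\mathcal{L}$, let $R$ be the set of vertices that are $c$-short in at least one member of $\mathcal{L}$. We prove that
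\begin{equation}\label{eq1}
c(S)-m\leq \mu(R).
\end{equation}
For $c\equiv 2$ this gives $2|S|-m\leq\mu(S)=2|S|-a(A)$, as required.

We use induction on $c(S)-m\geq 0$, the value 0 being trivial. In a rotation from $L$ to $L+sw-s'w$ within $\mathcal{L}$, the vertex $s$ is $c$-short before the rotation and $s'$ is $c$-short after it. Hence $s,s'\in R$. It follows that for $w\in A$ the number
\[
b(w)=|N_L(w)\cap R|
\]
is the same for all $L\in\mathcal{L}$. We first establish the following statement.
\begin{itemize}
\item[($*$)] Let $b(w)<a(w)$, and let $s\in N_H(w)$ be $c$-short in $L\in\mathcal{L}$. Then $a(w)=2$, $b(w)=1$ and $d_L(s)=1$, and no other vertex of $N_H(w)$ is $c$-short in $L$.
\end{itemize}
Indeed, $s$ is an endvertex of $L$. Assume that $s$ and $w$ lie in different components of $L$. Then $d_L(w)=a(w)$, since otherwise we could add $sw$ to $L$. Moreover, $L+sw-s'w\in\mathcal{L}$ for every $s'\in N_L(w)$. So $b(w)=a(w)$, a contradiction. Thus $L$ has a path from $w$ to $s$. Let $s'$ be the neighbor of $w$ on it. Either $s'=s$ or $L+sw-s'w\in\mathcal{L}$, and in both cases $s'\in R$. Hence $b(w)=1$ and $a(w)=2$. Furthermore, $s$ is the endvertex reached by following $L$ from $w$ through its only $L$-neighbor in $R$. This determines $s$ and proves ($*$).

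\begin{case}
$b(w)\geq a(w)\,|N_H(w)\cap R|/d_H(w)$ for every $w\in A$.
\end{case}

For any $L\in\mathcal{L}$ we have
\[
c(S)-m=\sum_{s\in R}\bigl(c(s)-d_L(s)\bigr)\leq 2|R|-b(A)\leq 2|R|-\sum_{w\in A}\frac{a(w)\,|N_H(w)\cap R|}{d_H(w)}=\mu(R).
\]

\begin{case}
$b(w)<a(w)\,|N_H(w)\cap R|/d_H(w)$ for some $w\in A$.
\end{case}

Here $b(w)<a(w)$, and some $s\in N_H(w)$ is $c$-short in some $L\in\mathcal{L}$. By ($*$), $a(w)=2$ and $b(w)=1$. So $|N_H(w)\cap R|>d_H(w)/2$, and the hypothesis of the lemma gives $\mu(N_H(w)\cap R)\geq 1$.

By ($*$) we also have $d_L(s)=1$, so $c(s)=2$. Obtain $c'$ from $c$ by lowering the value at $s$ to 1. Let $\mathcal{L}'$ be the $c'$-class of $L$, and let $R'$ be the set of vertices that are $c'$-short in some member of $\mathcal{L}'$. Then $\mathcal{L}'\subseteq\mathcal{L}$ and $R'\subseteq R$. The vertex $s$ is $c$-short in every member of $\mathcal{L}'$. So by ($*$), in every such member $s$ has degree 1 and no other vertex of $N_H(w)$ is $c$-short. Hence $R'\cap N_H(w)=\emptyset$. By induction,
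\[
c(S)-m-1=c'(S)-m\leq\mu(R')\leq \mu(R)-\mu(N_H(w)\cap R)\leq\mu(R)-1.
\]
This proves (\ref{eq1}) and the lemma.
\end{proof}

\section{Proof of Theorem \ref{th5}}

By Theorem \ref{th2} we may assume that $G$ is infinite. We shall use repeatedly that deleting finitely many vertices from a connected locally finite graph leaves finitely many components.

The first three claims show that every linear forest anchored at an infinite connected set lies on a cycle.

\begin{claim}\label{cl1}
Let $F$ be a linear forest anchored at $Y$. Then there is a linear forest $F^*\supseteq F$ in $G$ in which every vertex of $F$ has degree 2, and every other vertex lies in $N(Y)$ and is adjacent in $F^*$ to a vertex of $F$.
\end{claim}

\begin{proof}
If two endvertices of different components of $F$ are adjacent in $G$, we add the edge between them to $F$. So we may assume that there is no such pair. Call the two endvertices of a nontrivial component \emph{mates}.

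Let $A$ be the set of endvertices of $F$, let $S=N(A)\cap N(Y)$, and let $H$ be the bipartite graph formed by the edges of $G$ between $A$ and $S$. It is finite and has no isolated vertex. Put $a(w)=2$ if $w$ is isolated in $F$. In each pair of mates, give one vertex the value $a=2$ and the other the value $a=1$.

We verify the hypothesis of Lemma \ref{le4}. Let $s\in S$ and $e=d_H(s)$, and choose $u\in N(s)\cap Y$. For each $w\in N_H(s)$, the path $usw$ is induced and $N(u)\cap N(w)\subseteq N_H(w)$. The set $N(s)\setminus(N(u)\cup N(w))$ contains $u$ and every vertex of $N_H(s)$, except possibly the mate of $w$. So Lemma \ref{le1} gives
\[
d_H(w)\geq
\begin{cases}
e, & \text{if $w$ has a mate in $N_H(s)$,}\\
e+1, & \text{otherwise.}
\end{cases}
\]
If $N_H(s)$ is a single pair of mates, then both have degree at least 2 in $H$, and $\mu(s)\geq 2-3/2=1/2$, which suffices. Otherwise $N_H(s)$ can contain a pair of mates only if $e\geq 3$. Such a pair contributes at most $3/e\leq 4/(e+1)$ to the sum defining $\mu(s)$, and every other vertex contributes at most $2/(e+1)$. Hence for every $w\in N_H(s)$,
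\[
\mu(s)\geq 2-\frac{2e}{e+1}=\frac{2}{e+1}\geq\frac{2}{d_H(w)+1}\geq\frac{1}{\lfloor d_H(w)/2\rfloor+1}.
\]

Let $L$ be the linear forest given by Lemma \ref{le4}. We insert the nontrivial components of $F$ into $L$ one at a time. Let $P$ be such a component, with endvertices $w$ and $w'$, where $a(w)=2$ and $a(w')=1$. Add $P$ and delete one of the two edges from $w$ to $S$. If adding $P$ has created a cycle, we delete the one that lies on this cycle. The result is a linear forest in which $w$ and $w'$ have degree 2, and the edges at the other vertices of $A$ are unchanged. When all components have been inserted, we remove the isolated vertices and obtain $F^*$.
\end{proof}

\begin{claim}\label{cl2}
Let $F$ be a linear forest anchored at a connected set $Y$. Let $\emptyset\neq Y'\subseteq Y$, and let $B\subseteq N[Y]\setminus N[Y']$ be finite. Then there is a linear forest $F'\supseteq F$ anchored at $Y'$ such that $B\subseteq V(F')\subseteq V(F)\cup N[Y]$ and every component of $F'$ meets $V(F)\cup B$.
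\end{claim}

\begin{proof}
Let $Y_i$ be the set of vertices of $Y$ at distance at most $i$ from $Y'$ in $G[Y]$. Then $Y_0=Y'$ and $Y_{i-1}\subseteq Y_i\subseteq N[Y_{i-1}]$. As $F$ and $B$ are finite, there is an $r$ such that $F$ is anchored at $Y_r$ and $B\subseteq N[Y_r]$. We construct linear forests $F=F_r\subseteq F_{r-1}\subseteq\cdots\subseteq F_0$ such that $F_i$ is anchored at $Y_i$ and contains $B\setminus N[Y_i]$.

Given $F_i$ with $i\geq 1$, apply Claim \ref{cl1} to $F_i$ and $Y_i$ to get $F_i^*$. Delete from $F_i^*$ all vertices of $N[Y_{i-1}]$, and add the missing vertices of $B\setminus N[Y_{i-1}]$ as isolated vertices. Let $F_{i-1}$ be the result. It contains $F_i$ and avoids $N[Y_{i-1}]$.

Let $w$ be an endvertex of $F_{i-1}$. If $w\in V(F_i)$, then $w$ had degree 2 in $F_i^*$, so it has lost a neighbor in $N[Y_{i-1}]$. Otherwise $w\in N[Y_i]\setminus N[Y_{i-1}]$, so $w$ has a neighbor in $Y_i\subseteq N[Y_{i-1}]$. Thus $F_{i-1}$ is anchored at $Y_{i-1}$.

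Every vertex of $F_{i-1}$ outside $F_i$ lies in $N[Y]$, and it belongs to $B$ or is adjacent in $F_{i-1}$ to a vertex of $F_i$. Hence $F'=F_0$ is as required.
\end{proof}

\begin{claim}\label{cl3}
Let $F$ be a linear forest on at least two vertices that is anchored at an infinite connected set $Y$, and let $B\subseteq N[Y]$ be finite. Then $G$ has a cycle $C\supseteq F$ with $B\subseteq V(C)\subseteq V(F)\cup N[Y]$.
\end{claim}

\begin{proof}
Consider the pairs $(F_1,Y_1)$ in which $Y_1\subseteq Y$ is infinite and connected, $F_1\supseteq F$ is a linear forest anchored at $Y_1$, and $B\subseteq V(F_1)\subseteq V(F)\cup N[Y]$. Such a pair exists by Claim \ref{cl2}, applied with an infinite component of $G[Y\setminus N[B]]$ as $Y'$. Choose a pair for which the number $k$ of components of $F_1$ is minimum.

Since $N[Y_1]$ is connected, any two endvertices of $F_1$ are joined by a path of length at least 2 with all inner vertices in $N[Y_1]$. If $k=1$, such a path completes $F_1$ to the desired cycle.

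Suppose that $k\geq 2$, and let $Q$ be such a path between endvertices of different components. Let $Y_2$ be the vertex set of an infinite component of $G[Y_1\setminus N[V(Q)]]$. Then $Q$ avoids $N[Y_2]$. By Claim \ref{cl2} with $B=\emptyset$, there is a linear forest $F_2\supseteq F_1$ anchored at $Y_2$ such that $V(F_2)\subseteq V(F_1)\cup N[Y_1]$ and every component of $F_2$ meets $F_1$. By the minimality of $k$, each component $P$ of $F_2$ contains exactly one component of $F_1$, which we denote by $P^\circ$.

The path $Q$ joins different components of $F_2$. So it has a subpath $Q'$ that joins two different components $P_1,P_2$ of $F_2$ and has no inner vertex in $F_2$. For $i=1,2$, let $u_i$ be the endvertex of $Q'$ on $P_i$. Since $Q$ meets $F_1$ only in endvertices of $F_1$, the vertex $u_i$ is not an inner vertex of $P_i^\circ$. Hence some subpath $P_i'$ of $P_i$ from $u_i$ to an endvertex of $P_i$ contains $P_i^\circ$.

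In $F_2$, replace $P_1$ and $P_2$ by the path $P_1'\cup Q'\cup P_2'$. The resulting linear forest contains $F_1$ and avoids $N[Y_2]$, and its endvertices are endvertices of $F_2$. So it is anchored at $Y_2$. It has $k-1$ components, contradicting the choice of $(F_1,Y_1)$.
\end{proof}

We shall apply Claim \ref{cl3} to several sets, and these applications must not compete for vertices. The next claim provides suitable sets.

\begin{claim}\label{cl4}
For every finite set $X\subseteq V(G)$ there is a cofinite set $Y$, disjoint from $X$, such that all components of $G[Y]$ are infinite and no two vertices in different components have a common neighbor.
\end{claim}

\begin{proof}
For each $x\in X$, delete from $G$ all vertices at distance at most $d(x)+1$ from $x$. Let $Y^0$ be the set of vertices in the infinite components of the remaining graph. Then $Y^0$ is cofinite and $G[Y^0]$ has finitely many components. Put $t(y)=0$ for all $y\in Y^0$.

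Suppose that $Y^{i-1}$ has been defined and that two vertices $p,q$ in different components of $G[Y^{i-1}]$ have a common neighbor. Choose such a pair with $t(p)+t(q)$ minimum, and choose a common neighbor $s$. Clearly $s\notin Y^{i-1}$. Put $Y^i=Y^{i-1}\cup\{s\}$ and $t(s)=i$, and call $p$ and $q$ the \emph{parents} of $s$. Each step lowers the number of components, so the process stops with some set $Y$. It remains to show that $Y\cap X=\emptyset$.

Define $M(y)=\emptyset$ for $y\in Y^0$, and $M(s)=\{p,q\}\cup M(p)\cup M(q)$ if $s$ has parents $p$ and $q$.

\begin{subclaim}\label{su4.1}
If $p$ and $q$ are the parents of $s$, in either order, then every vertex of $M(q)$ is at distance at least 3 from $p$.
\end{subclaim}

\begin{proof}
Let $y\in M(q)$. Then $t(y)<t(q)$, and $y$ lies in the component of $G[Y^{t(s)-1}]$ that contains $q$. So $y$ and $p$ are distinct and nonadjacent. By the minimality of $t(p)+t(q)$, they have no common neighbor.
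\end{proof}

For a parent $q$ of $s$, let $f(s,q)$ be the number of neighbors of $s$ that have a neighbor in $M(q)$.

\begin{subclaim}\label{su4.2}
If $q$ is a parent of $s$ and $b$ is a parent of $q$, then $f(q,b)<f(s,q)$.
\end{subclaim}

\begin{proof}
Let $p$ be the other parent of $s$, and let $a$ be the other parent of $q$. Since $sp\in E(G)$ and $a\in M(q)$, Claim \ref{su4.1} shows that $sa\notin E(G)$. So $sqa$ is an induced path.

Let $J$ be the set of neighbors of $q$ that have a neighbor in $M(b)$. By Claim \ref{su4.1} for the parents $a,b$ of $q$, we have $J\cap N[a]=\emptyset$. Thus $J\setminus N(s)$ is a subset of $N(q)\setminus(N(s)\cup N(a))$, and it is a proper subset because it misses $a$. By Lemma \ref{le1}, $|J\setminus N(s)|<|N(s)\cap N(a)|$.

The sets $J\cap N(s)$ and $N(s)\cap N(a)$ are disjoint. All their vertices are counted by $f(s,q)$, because $M(b)\cup\{a\}\subseteq M(q)$. Therefore
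\[
f(q,b)=|J|<|J\cap N(s)|+|N(s)\cap N(a)|\leq f(s,q).\qedhere
\]
\end{proof}

Let $s\in Y\setminus Y^0$. Passing repeatedly to a parent, we obtain a path $s_0s_1\ldots s_h$ with $s_0=s$ and $s_h\in Y^0$. By Claim \ref{su4.2},
\[
d(s)\geq f(s_0,s_1)>f(s_1,s_2)>\cdots>f(s_{h-1},s_h)\geq 0.
\]
Hence $h\leq d(s)+1$. By the definition of $Y^0$, this implies $s\notin X$.
\end{proof}

We now come to the main step.

\begin{claim}\label{cl5}
Let $C$ be a cycle of $G$ and let $Z=V(C)$. Then there are a cycle $C'$ and sets $U_1,\ldots,U_m\subseteq V(G)\setminus Z$ such that
\begin{itemize}
\item[(i)] $N^2[Z]\subseteq V(C')$;
\item[(ii)] $U_1\cup\cdots\cup U_m$ is cofinite, and $C'$ seals each $U_j$;
\item[(iii)] $C'$ seals every set that is sealed by $C$;
\item[(iv)] $C$ and $C'$ have the same edges at every vertex $u$ with $N^2[u]\subseteq Z$.
\end{itemize}
\end{claim}

\begin{proof}
Apply Claim \ref{cl4} with $X=N^2[Z]$, and let $Y_1,\ldots,Y_m$ be the vertex sets of the components of $G[Y]$. The sets $N[Y_j]$ are pairwise disjoint, each $N(Y_j)$ is a nonempty subset of the finite set $V(G)\setminus Y$, and $N^2[Y]\cap Z=\emptyset$.

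We transform $C$ in finitely many steps and denote the current cycle by $D$. Each index $j\in\{1,\ldots,m\}$ carries one of the labels \emph{new}, \emph{open} and \emph{closed}. A vertex is \emph{free} if it lies outside $V(D)\cup Y$ and outside $N^2[Y_l]$ for every open $l$. We maintain the following properties.
\begin{itemize}
\item[(A)] $Z\subseteq V(D)$. If $j$ is new, then $D$ avoids $N[Y_j]$. If $j$ is open, then $V(D)\cap N[Y_j]$ is the vertex set of a (nonempty) subpath of $D$.
\item[(B)] If $j$ is closed, then $D$ has a subpath $P_j$ that contains $N(Y_j)$ and avoids $Z$. Moreover, for every $l$, the set $V(D)\cap N[Y_l]$ is contained in or disjoint from $V(P_j)$.
\item[(C)] No free vertex has a neighbor on $D$.
\end{itemize}

Suppose that $D$ satisfies (A) and contains $N(Y_l)$ for every closed $l$. To \emph{saturate} $D$, we repeat the following as long as some free vertex $v$ has a neighbor on $D$. We replace $D$ by an extension of $D$ at $v$, and relabel as open every new index $l$ for which the cycle now meets $N[Y_l]$.

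\begin{subclaim}\label{su5.1}
Saturation stops with a cycle satisfying (A) and (C). During saturation no vertex becomes free, and no vertex of $N[Y_l]$ is added once $l$ is open or closed.
\end{subclaim}

\begin{proof}
The set of free vertices is finite and shrinks at each step. So the process stops, and then (C) holds. Consider an extension at a free vertex $v$.

If $l$ is open, then $N[v]\cap N[Y_l]=\emptyset$. By (E1) and (E2), no vertex of $N[Y_l]$ is added, and the subpath on $V(D)\cap N[Y_l]$ survives. If $l$ is closed, then $N(Y_l)\subseteq V(D)$, so $v\notin N[Y_l]$ and all neighbors of $v$ in $N[Y_l]$ are already on $D$. If $l$ is new, then by (E1) the new cycle meets $N[Y_l]$ in no vertex, one vertex, or two consecutive vertices. Hence (A) is preserved.
\end{proof}

We start with $D=C$ and all indices new, and saturate. Then (A), (B) and (C) hold.

Suppose now that (A), (B) and (C) hold and that some index $j$ is open. We show how to close it. By (A), $T=D-N[Y_j]$ is a path that contains $Z$ and is anchored at $Y_j$. Let $I$ consist of
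\begin{itemize}
\item all vertices outside $V(D)\cup N[Y]$ at distance 2 from $Y_j$, and
\item for each new index $l$, one vertex of $N[Y_l]$ at distance 2 from $Y_j$, if there is one.
\end{itemize}
The set $I$ is finite and disjoint from $V(D)$. Adding its vertices to $T$ as isolated vertices gives a linear forest anchored at $Y_j$. By Claim \ref{cl3}, there is a cycle $D_1$ that has $T$ as a subpath and satisfies
\[
V(T)\cup I\cup N(Y_j)\subseteq V(D_1)\subseteq V(T)\cup I\cup N[Y_j].
\]
We call the passage from $D$ to $D_1$ a \emph{rerouting}. Relabel $j$ as closed, and relabel as open every new index $l$ with $I\cap N[Y_l]\neq\emptyset$. Then $D_1$ satisfies (A) and contains $N(Y_l)$ for every closed $l$.

\begin{subclaim}\label{su5.2}
After the rerouting, no free vertex has a neighbor on $T$.
\end{subclaim}

\begin{proof}
Assume that $v$ is free after the rerouting and has a neighbor on $T$. Since $V(D)\subseteq V(D_1)\cup Y$, we have $v\notin V(D)\cup Y$. By (C), $v$ was not free before the rerouting. The only index that has ceased to be open is $j$, so $v\in N^2[Y_j]$. As $N(Y_j)\subseteq V(D_1)$, the distance from $v$ to $Y_j$ is exactly 2.

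Since $v\notin I$, it follows that $v\in N(Y_l)$ for some $l\neq j$. The index $l$ was not closed, because $v\notin V(D)$. If $l$ was new, then $I$ contains a vertex of $N[Y_l]$. So in any case $l$ is now open, and $v$ is not free, a contradiction.
\end{proof}

Let $D_2$ be obtained by saturating $D_1$.

\begin{subclaim}\label{su5.3}
$D_2$ satisfies (A), (B) and (C).
\end{subclaim}

\begin{proof}
By Claim \ref{su5.1}, only (B) needs proof. By Claims \ref{su5.1} and \ref{su5.2} and by (E2), $T$ is a subpath of $D_2$. So $P_j=D_2-V(T)$ is a path, and it contains $N(Y_j)$ and avoids $Z$. If $l\neq j$ was open or closed before the rerouting, then
\begin{equation}\label{eq2}
V(D_2)\cap N[Y_l]=V(D)\cap N[Y_l]\subseteq V(T).
\end{equation}
For every other $l$, the set $N[Y_l]$ avoids $T$, and so
\begin{equation}\label{eq3}
V(D_2)\cap N[Y_l]\subseteq V(P_j).
\end{equation}
Thus (B) holds for $j$.

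Let $i$ be an index that was closed earlier. By (B) for $D$, either $P_i$ is a subpath of $T$, or $D-V(P_i)$ is a subpath of $T$. In the first case we keep $P_i$. In the second case we replace it by the subpath of $D_2$ with vertex set $(V(P_i)\cap V(T))\cup V(P_j)$. In both cases (\ref{eq2}) and (\ref{eq3}) show that (B) holds for $i$.
\end{proof}

We continue with $D_2$ in place of $D$. After at most $m$ rounds no index is open. Let $C'$ be the cycle at that point. We check (i)--(iv).

(i) Suppose that $u\notin V(C')\cup Y$. Take a shortest path from $u$ to $C'$, and let $v$ be its last vertex outside $C'$. By (C), $v$ is not free, so $v\in Y_l$ for some $l$. Then $C'$ meets $N[Y_l]$, so $l$ is closed and $N(Y_l)\subseteq V(C')$. But the subpath from $u\notin Y_l$ to $v\in Y_l$ meets $N(Y_l)$ and avoids $C'$, a contradiction. Hence
\[
N^2[Z]\subseteq V(G)\setminus Y\subseteq V(C').
\]
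In particular $C'$ meets every $N[Y_j]$, so all indices are closed.

(ii) Let $U_j$ be the union of $V(P_j)$ and all sets $N[Y_l]$ that meet $P_j$. Then $U_j\cap Z=\emptyset$ and $Y_j\subseteq U_j$, so the union of the sets $U_j$ is cofinite. By (B), $V(C')\cap U_j=V(P_j)$, so exactly two edges of $C'$ lie in $\delta(U_j)$. Each $N[Y_l]$ is contained in or disjoint from $U_j$, so no edge of $\delta(U_j)$ is incident with a vertex of $Y$. As $V(G)\setminus Y\subseteq V(C')$, the cycle $C'$ seals $U_j$.

(iii) Let $U$ be sealed by $C$. All edges of $\delta(U)$ have both endvertices in $Z$, and every cycle in the construction contains $Z$. So it suffices to show that each operation keeps exactly two edges of the cycle in $\delta(U)$. A rerouting changes only edges inside some $N^2[Y_j]$, and this set avoids $Z$. For an extension of $D$ at $v$, we have $v\notin Z$, so $N[v]$ lies on one side of the cut. The part of $D$ on the other side is a path, and by (E1) and (E2) it survives and gains no vertex. Hence the new cycle again has exactly two edges in $\delta(U)$.

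(iv) Let $N^2[u]\subseteq Z$. A rerouting changes no edge at a vertex of $Z$. An extension is made at a vertex $v\notin Z$, so $u\notin N^2[v]$, and by (E3) it changes no edge at $u$.
\end{proof}

It remains to pass to the limit. Since $G$ is infinite, connected and locally finite, it has an induced path on three vertices. By Lemma \ref{le1} it therefore has a cycle $C_0$ of length 4. For $i\geq 0$, let $C_{i+1}$ be the cycle obtained from $C_i$ by Claim \ref{cl5}.

By Claim \ref{cl5} (i), the sets $V(C_i)$ increase and their union is $V(G)$. By (i) and (iv), a vertex of $C_i$ has the same two edges in all $C_h$ with $h>i$. Let $H$ be the spanning subgraph of $G$ whose edges are those that lie in all but finitely many $C_i$. Then $H$ is 2-regular, and on any finite set of edges it agrees with $C_i$ for all large $i$. This has two consequences.
\begin{itemize}
\item[(H1)] Every nonempty finite cut contains at least two edges of $H$, since $C_i$ meets both of its sides for all large $i$.
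\item[(H2)] If some $C_i$ seals $U$, then $\delta(U)$ contains exactly two edges of $H$, by Claim \ref{cl5} (iii).
\end{itemize}

The last step is a direct form of the end degree criterion of Bruhn and Stein \cite{Bruhn_Stein}. Let $xy\in E(H)$. By (H1) and Lemma \ref{le3} (ii), the closure of $H-xy$ contains an arc from $x$ to $y$. Together with the edge $xy$, this arc forms a circle $\Gamma\subseteq\overline{H}$.

\begin{claim}\label{cl6}
$\Gamma$ contains every vertex of $G$.
\end{claim}

\begin{proof}
Assume that a vertex $u$ is not on $\Gamma$. By (H1) and Lemma \ref{le3} (ii), $\overline{H}$ contains an arc from $u$ to $x$. Since $\Gamma$ is closed, this arc has a first point $\omega$ on $\Gamma$. Let $\Lambda$ be its subarc from $u$ to $\omega$.

If $\Gamma$ contains an inner point of an edge, then it contains the whole edge. If it contains a vertex, then it contains both edges of $H$ at that vertex. So each point of $\Gamma$ that is not an end has a neighborhood in $\overline{H}$ contained in $\Gamma$. Hence $\omega$ is an end.

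Choose $i$ with $x,u\in V(C_i)$, and let $U_1,\ldots,U_m$ be the sets given by Claim \ref{cl5} for $C_i$. Their union is cofinite and their cuts are finite, so a ray of $\omega$ has a tail in some $U_j$. Thus $\omega\in\overline{G[U_j]}$, while $x,u\notin U_j$. The two arcs of $\Gamma$ from $x$ to $\omega$ and the arc $\Lambda$ are pairwise edge-disjoint. By Lemma \ref{le3} (i), each of them contains an edge of $H$ in $\delta(U_j)$. Since $C_{i+1}$ seals $U_j$, this contradicts (H2).
\end{proof}

By Claim \ref{cl6}, $\Gamma$ is a Hamilton circle of $G$. This proves Theorem \ref{th5}. \hfill $\Box$

\section{Concluding Remarks}

The initial cycle $C_0$ in the proof can be chosen arbitrarily. So for every cycle $C$ in an infinite graph as in Theorem \ref{th5}, some Hamilton circle uses the same edges as $C$ at all vertices $u$ with $N^2[u]\subseteq V(C)$.

The degree bound in Theorem \ref{th5} cannot be lowered by one. A ray has no Hamilton circle, although each of its induced paths $uvw$ satisfies
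\begin{equation}\label{eq4}
d(u)+d(w)\geq |N(u)\cup N(v)\cup N(w)|-1.
\end{equation}
This example is excluded if we also require $u$ and $w$ to have two common neighbors. Granholm \cite{Granholm} studied the resulting class and proved that its infinite, connected, locally finite members have Hamilton curves. Our argument does not cover this class. Under (\ref{eq4}), the bound $d_H(w)\geq e+1$ in Claim \ref{cl1} drops to $d_H(w)\geq e$, and the conclusion of Lemma \ref{le4} is false for $K_{e,e}$ with $a\equiv 2$. We therefore leave open the following question, which arises from \cite{Granholm}.

\begin{problem}
Let $G$ be an infinite connected locally finite graph in which every induced path $uvw$ satisfies (\ref{eq4}) and $|N(u)\cap N(w)|\geq 2$. Does $G$ have a Hamilton circle?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC}
A.S. Asratian and C.J. Casselgren, On path factors of $(3,4)$-biregular bigraphs, \emph{Graphs Combin.} 24 (2008) 405--411.

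\bibitem{AGK}
A.S. Asratian, J.B. Granholm and N.K. Khachatryan, Some local--global phenomena in locally finite graphs, \emph{Discrete Appl. Math.} 293 (2021) 166--176; arXiv:1810.07023.

\bibitem{AK}
A.S. Asratian (Hasratian) and N.K. Khachatrian, Some localization theorems on Hamiltonian circuits, \emph{J. Combin. Theory Ser. B} 49 (1990) 287--294.

\bibitem{Bruhn_Stein}
H. Bruhn and M. Stein, On end degrees and infinite cycles in locally finite graphs, \emph{Combinatorica} 27 (2007) 269--291.

\bibitem{CDGHMM}
M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, New bounds for linear arboricity and related problems, arXiv:2507.20500.

\bibitem{Diestel_book}
R. Diestel, \emph{Graph Theory}, 5th ed., Springer, Berlin, 2017.

\bibitem{Diestel_survey}
R. Diestel, Locally finite graphs with ends: a topological approach, arXiv:0912.4213.

\bibitem{DK1}
R. Diestel and D. K\"uhn, On infinite cycles I, \emph{Combinatorica} 24 (2004) 69--89.

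\bibitem{DK2}
R. Diestel and D. K\"uhn, Topological paths, cycles and spanning trees in infinite graphs, \emph{European J. Combin.} 25 (2004) 835--862.

\bibitem{Georgakopoulos}
A. Georgakopoulos, Infinite Hamilton cycles in squares of locally finite graphs, \emph{Adv. Math.} 220 (2009) 670--705.

\bibitem{Granholm}
J.B. Granholm, Some cyclic properties of $L_1$-graphs, arXiv:1904.07183.

\bibitem{HLP}
M. Hamann, F. Lehner and J. Pott, Extending cycles locally to Hamilton cycles, \emph{Electron. J. Combin.} 23 (2016), \#P1.49.

\bibitem{Heuer15}
K. Heuer, A sufficient condition for Hamiltonicity in locally finite graphs, \emph{European J. Combin.} 45 (2015) 97--114; arXiv:1903.11660.

\bibitem{Heuer16}
K. Heuer, A sufficient local degree condition for Hamiltonicity in locally finite claw-free graphs, \emph{European J. Combin.} 55 (2016) 82--99; arXiv:1903.11663.

\bibitem{KLT}
A. K\"undgen, B. Li and C. Thomassen, Cycles through all finite vertex sets in infinite graphs, \emph{European J. Combin.} 65 (2017) 259--275.

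\bibitem{LRWZ}
B. Li, Z. Ryj\'a\v{c}ek, Y. Wang and S. Zhang, Pairs of heavy subgraphs for Hamiltonicity of 2-connected graphs, \emph{SIAM J. Discrete Math.} 26 (2012) 1088--1103.

\bibitem{Ning_Zhang}
B. Ning and S. Zhang, Ore- and Fan-type heavy subgraphs for Hamiltonicity of 2-connected graphs, \emph{Discrete Math.} 313 (2013) 1715--1725.

\bibitem{Ore}
O. Ore, Note on Hamilton circuits, \emph{Amer. Math. Monthly} 67 (1960) 55.

\bibitem{Posa}
L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976) 359--364.

\end{thebibliography}

\end{document}
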